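# A short proof of absolutely continuous spectrum for the Anderson model on a tree times a finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that the Anderson model on the product of a regular tree with a finite graph has, at weak disorder, purely absolutely continuous spectrum on closed intervals interior to all the free bands. The proof covers every branching number $K\ge2$ and every width, and needs only a second moment of the potential.

## Introduction

Klein [K] proved that the Anderson model on a regular tree has purely absolutely continuous spectrum inside the free band at weak disorder. Other approaches to extended states on trees followed in [ASW], [FHS] and [KLW]. Froese, Halasan and Hasler [FHH] extended Klein's theorem to the product of the binary tree with an edge. Their proof seeks a strict contraction near the boundary of the Siegel half space, which leads to a classification of boundary limits in twenty-one cases. Klein and Sadel [KS] then treated all branching numbers and widths, using supersymmetric function spaces and the implicit function theorem.

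For the tree itself there are now shorter arguments; see [AB], [DS], [JLW] and [JL]. The proof of purity by Jakšić and Last [JL] simplifies a stability argument of [DS]. It assumes that the potential has a density and a fourth moment, and it excludes singular spectrum by a structure theorem for Anderson type operators. These four papers concern scalar Green functions.

Here we prove the spectral theorems of [FHH] and [KS] from the resolvent recursion and basic spectral theory. We show that the mean weight $M$ of the Green matrix satisfies
$$M\le C(M^2+k^2)\qquad\text{whenever }M\le1,$$
where $k$ is the coupling constant. Since $M$ is continuous in $k$ and vanishes at $k=0$, it stays small. No boundary analysis or study of cases of equality is needed.

Several ingredients are borrowed, although all are proved below. The weight, its monotonicity under the free recursion and its convexity come from [FHS] and [FHH]. Using independent branches to improve the integrability of the Green function is an idea found in [AW]. Continuation from $k=0$, inversion of the linearized recursion and the final $L^2$ criterion go back to [K] and [KS]. The continuity argument is of the kind familiar from local laws for random matrices. The new step is Proposition 6, which obtains a contraction in expectation by moving a small part of each branch's deviation to an independent branch.

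## The model and the main result

Let $T$ be the tree with root $o$ in which every vertex has $K\ge2$ children, and let $\Delta_T$ be its adjacency operator. Let $A$ be a Hermitian $m\times m$ matrix with eigenvalues $\alpha_1\le\dots\le\alpha_m$. On $\ell^2(T)\otimes\mathbb C^m$ consider
$$H=\Delta_T\otimes1+1\otimes A+kq,$$
where $k\in\mathbb R$ and $q$ is multiplication by independent, identically distributed Hermitian matrices $q(x)$, $x\in T$. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Hilbert–Schmidt norm, and assume only that
$$\mathbb E|q(o)|^2<\infty .$$
As a bounded perturbation of $kq$, the operator $H$ is self-adjoint, and the finitely supported vectors form a core. Set
$$J=(\alpha_m-2\sqrt K,\ \alpha_1+2\sqrt K).$$

**Theorem 1.** *Let $I\subset J$ be a compact interval. There is $k_0>0$ such that, for each $|k|<k_0$, almost surely the spectrum of $H$ contains $I$ and is purely absolutely continuous there. The same holds when $T$ is replaced by the $(K+1)$-regular tree.*

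The Anderson model on $T\times G$ is obtained by taking $A$ to be the adjacency matrix of the finite graph $G$, and $q(x)$ diagonal with independent, identically distributed entries. The theorem of [FHH] is the case where $K=2$ and $G$ is an edge, so that $J=(-2\sqrt2+1,\,2\sqrt2-1)$.

## The recursion and the main estimate

Divide $H$ by $\sqrt K$ and rename $A$, $q$ and $I$ accordingly. The hopping term is then $K^{-1/2}\Delta_T$, and $J=(\alpha_m-2,\alpha_1+2)$. Choose a basis in which $A$ is diagonal. Throughout,
$$\lambda=E+i\eta,\qquad E\in I,\quad 0<\eta\le1 .$$

Let $Z$ be the $(o,o)$ block of $(H-\lambda)^{-1}$. Then $\|Z\|\le1/\eta$, and $Y=\operatorname{Im}Z=(Z-Z^*)/2i$ is positive definite. Let $Z_1,\dots,Z_K$ be the corresponding matrices for the subtrees rooted at the children of $o$. They are independent copies of $Z$, and are independent of $Q=kq(o)$. A subscript $a$ will denote the average over $j=1,\dots,K$. The Schur complement formula gives
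$$Z=(A+Q-\lambda-Z_a)^{-1}.\tag{1}$$

More generally, the $(x,x)$ block $G_x$ of the resolvent satisfies
$$G_x^{-1}=A+kq(x)-\lambda-K^{-1}\sum_{y\sim x}Z_y,$$
where $Z_y$ is the Green matrix at $y$ of the component of $T\setminus\{x\}$ containing $y$. Each $Y_y=\operatorname{Im}Z_y$ is positive definite, so $-\operatorname{Im}G_x^{-1}\ge Y_y/K$. Hence
$$\|G_x\|\le K\|Y_y^{-1}\|\qquad\text{for every }y\sim x.\tag{2}$$

For $\operatorname{Im}z\ge0$ and $|\operatorname{Re}z|<2$, the equation $\gamma+\gamma^{-1}=-z$ has two non-real roots with product one. Let $\gamma(z)$ be the root in the upper half plane. It is continuous in $z$, and taking imaginary parts shows that $|\gamma(z)|\le1$. Put $\gamma_i=\gamma(\lambda-\alpha_i)$ and $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_m)$. Then
$$\Gamma=(A-\lambda-\Gamma)^{-1},\qquad\|\Gamma\|\le1,\qquad\operatorname{Im}\Gamma\ge c>0,\tag{3}$$
with $c$ independent of $\lambda$. The letter $C$ will denote constants depending only on $K$, $m$ and $c$.

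Write $D=Z-\Gamma$ and $D_j=Z_j-\Gamma$. Since $D=Z(\Gamma^{-1}-Z^{-1})\Gamma$, equations (1) and (3) give
$$D=ZB\Gamma,\qquad\text{where }B=D_a-Q.\tag{4}$$
Our weight is
$$w(Z)=|Y^{-1/2}D|^2=\operatorname{tr}D^*Y^{-1}D,$$
and the argument involves the following expectations:
$$M=\mathbb E\,w(Z),\qquad N=\mathbb E\|Y^{-1}\|,\qquad d^2=\mathbb E|D|^2,\qquad\sigma^2=\mathbb E|Q|^2=k^2\,\mathbb E|q(o)|^2 .$$

**Theorem 2.** *There is $\delta\in(0,1)$, depending only on $K$, $m$ and $c$, such that $\sigma<\delta$ implies $M\le\sigma^2/\delta$ for all $E\in I$ and $0<\eta\le1$.*

This follows from four propositions, whose proofs are in the next section. The first two record elementary properties of the weight.

**Proposition 3.** *For every realization of the potential,*

(i) $w(Z)\le|(Y_a+\eta)^{-1/2}B|^2$,

(ii) $\|Y^{-1}\|\le C\,(1+w(Z))$,

(iii) $|D|^2\le C\,\big(w(Z)+w(Z_1)w(Z_2)\big)$.

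*In particular, $N\le C(1+M)$ and $d^2\le C(M+M^2)$.*

**Proposition 4.** *For fixed $\lambda$, $M$ is a finite continuous function of $k$ that vanishes at $k=0$.*

The third says that, up to $\sigma$, the mean of $D$ is of second order in $d$.

**Proposition 5.** *If $\sigma\le1$, then $|\mathbb ED|\le C(d^2+\sigma)$.*

The fourth bounds $M$ by this mean and an arbitrarily small multiple of $d^2$.

**Proposition 6.** *For every $0<t\le1$,*
$$M\le2N\left(|\mathbb ED|^2+t\,d^2+2\sigma^2/t^2\right).$$

**Proof of Theorem 2.** Suppose that $M\le1$ and $\sigma\le1$. Proposition 3 gives $N\le C$ and $d^2\le CM$, and then Proposition 5 gives $|\mathbb ED|\le C(M+\sigma)$. By Proposition 6,
$$M\le C_0\left(M^2+tM+\sigma^2/t^2\right),$$
with $C_0\ge1$ depending only on $K$, $m$ and $c$. Choose $t=1/(2C_0)$ and absorb the middle term. With $\delta=1/(16C_0^3)$ we obtain
$$M\le\frac{M^2+\sigma^2}{2\delta}.\tag{5}$$

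Now fix $\lambda$, and let $k$ range over the interval on which $\sigma<\delta$. Whenever $M\le\delta$, inequality (5) gives $M\le\sigma^2/\delta<\delta$. Thus $M$ never equals $\delta$. By Proposition 4 it is less than $\delta$ on the whole interval, and so $M\le\sigma^2/\delta$ there. ∎

**Proof of Theorem 1.** After enlarging $I$ slightly within $J$, it suffices to prove the assertions for its interior. Choose $k_0$ so that $|k|<k_0$ implies $\sigma<\delta$. Theorem 2 and Proposition 3 give $N\le C$ uniformly in $\lambda$.

Apply (2) to two children of a vertex $x$. Their Green matrices are independent copies of $Z$, so
$$\mathbb E\|G_x\|^2\le K^2N^2\le C .$$
By Fubini's theorem and Fatou's lemma, almost surely
$$\liminf_{n\to\infty}\int_I\|G_x(E+i/n)\|^2\,dE<\infty\qquad\text{for all }x\in T.$$
The spectral measure of a basis vector $\delta_x\otimes e_l$ is the weak limit of the measures $\pi^{-1}\operatorname{Im}G_x(E+i/n)_{ll}\,dE$. Along a subsequence their densities are bounded in $L^2(I)$, so the limit has an $L^2$ density in the interior of $I$. These vectors form an orthonormal basis, so $H$ has no singular spectrum there.

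In the same way, $N\le C$ implies that almost surely
$$\liminf_{n\to\infty}\|Y(E+i/n)^{-1}\|<\infty\qquad\text{for almost every }E\in I.$$
At a real point $E$ of the resolvent set, however, $Y(E+i/n)\to0$. Hence the spectrum contains almost every point of $I$ and, being closed, contains $I$.

On the $(K+1)$-regular tree, deleting any vertex leaves $K+1$ independent copies of the rooted model. Thus (2) and the proof of purity are unchanged. Deleting one edge is a finite rank perturbation that leaves two copies of the rooted model, so $I$ again lies in the essential spectrum. ∎

## Proofs

It remains to establish the four propositions. Proposition 3 is linear algebra, Proposition 4 is dominated convergence, and Proposition 5 comes from taking the expectation of (4). Proposition 6 uses the Cauchy–Schwarz inequality with a suitable splitting of $B$. A closing remark treats higher moments of the weight.

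**Proof of Proposition 3.** (i) Taking imaginary parts in (1) gives $Y=Z(Y_a+\eta)Z^*$. Together with (4), this yields
$$D^*Y^{-1}D=\Gamma^*B^*(Y_a+\eta)^{-1}B\,\Gamma .$$
Take the trace and use $\|\Gamma\|\le1$.

(ii) Let $y$ be the smallest eigenvalue of $Y$, with unit eigenvector $e$. Since $\operatorname{Im}D=Y-\operatorname{Im}\Gamma$,
$$c-y\le|\langle e,De\rangle|=|\langle Y^{1/2}e,Y^{-1/2}De\rangle|\le\sqrt{y\,w(Z)}\le\frac c2+\frac{y\,w(Z)}{2c}.$$
Therefore $1/y\le2/c+w(Z)/c^2$.

(iii) Let $v=\min\{w(Z_1),w(Z_2)\}$. By (2) at the root, and (ii) applied to $Z_1$ and $Z_2$, we have $\|Z\|\le C(1+v)$. If $v\le1$, then
$$|D|^2\le\|Y\|\,w(Z)\le\|Z\|\,w(Z)\le Cw(Z).$$
If $v>1$, then
$$|D|^2\le m(\|Z\|+1)^2\le Cv^2\le Cw(Z_1)w(Z_2).$$

The bounds on $N$ and $d^2$ follow by taking expectations, since $Z_1$ and $Z_2$ are independent. ∎

**Proof of Proposition 4.** At $k=0$ the matrix $Z$ is diagonal and equals each $Z_j$. By (1) its $i$th diagonal entry solves the equation defining $\gamma_i$, and it lies in the upper half plane. So $Z=\Gamma$ and $M=0$.

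For a fixed realization, $H\phi$ is continuous in $k$ for every $\phi$ in the common core of finitely supported vectors. Hence $(H-\lambda)^{-1}$ is strongly continuous in $k$, and $Z$ and $w(Z)$ are continuous. By Proposition 3(i),
$$w(Z)\le\eta^{-1}|B|^2\le\eta^{-1}\left(\sqrt m\,(\eta^{-1}+1)+|k|\,|q(o)|\right)^2.\tag{6}$$
Finiteness and continuity of $M$ now follow by dominated convergence. ∎

**Proof of Proposition 5.** Substitute $Z=\Gamma+D$ in (4) and take expectations:
$$\mathbb ED-\Gamma(\mathbb ED)\Gamma=-\Gamma(\mathbb EQ)\Gamma+\mathbb E(DB)\,\Gamma .$$
Since $(\mathbb E|B|^2)^{1/2}\le d+\sigma$, the right side has Hilbert–Schmidt norm at most
$$\sigma+d(d+\sigma)\le2(d^2+\sigma).$$
The $(i,j)$ entry of the left side is $(1-\gamma_i\gamma_j)(\mathbb ED)_{ij}$. Because $\gamma_i^{-1}$ lies in the lower half plane,
$$|1-\gamma_i\gamma_j|=|\gamma_i|\,|\gamma_i^{-1}-\gamma_j|\ge|\gamma_i|\operatorname{Im}\gamma_j\ge c^2 .$$
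Thus $c^2|\mathbb ED|\le2(d^2+\sigma)$. ∎

**Proof of Proposition 6.** Let $B_1,\dots,B_K$ be any matrices with average $B$, and put $X=Y_a^{-1}B$. Expanding the squares gives
$$0\le\frac1K\sum_j|Y_j^{-1/2}B_j-Y_j^{1/2}X|^2=\frac1K\sum_j|Y_j^{-1/2}B_j|^2-|Y_a^{-1/2}B|^2 .$$
Since $(Y_a+\eta)^{-1}\le Y_a^{-1}$, Proposition 3(i) implies
$$w(Z)\le\frac1K\sum_j|Y_j^{-1/2}B_j|^2.\tag{7}$$

The choice $B_j=D_j-Q$ gives the usual convexity estimate, which has no contraction factor. We choose instead
$$B_j=(1-t)D_j+tD_{j+1}-Q,$$
with indices modulo $K$. These matrices also have average $B$, and the $K$ terms in (7) have the same distribution. Thus, with $F=D_2-Q/t$,
$$M\le\mathbb E\big|Y_1^{-1/2}\big((1-t)D_1+tF\big)\big|^2 .$$

The matrix $F$ is independent of $Z_1$. Write $F=\mathbb EF+(F-\mathbb EF)$ and expand the square. All terms are integrable, since $M$, $N$ and $\mathbb E|F|^2$ are finite, and the cross term with $F-\mathbb EF$ has mean zero. Using the convexity of $|\cdot|^2$ and independence again, we get
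$$\begin{aligned}
M&\le\mathbb E\big|Y_1^{-1/2}\big((1-t)D_1+t\,\mathbb EF\big)\big|^2+t^2\,\mathbb E\big|Y_1^{-1/2}(F-\mathbb EF)\big|^2\\
&\le(1-t)M+tN|\mathbb EF|^2+t^2N\,\mathbb E|F|^2 .
\end{aligned}$$
Subtracting $(1-t)M$ and dividing by $t$ gives
$$M\le N\left(|\mathbb EF|^2+t\,\mathbb E|F|^2\right).$$
It remains to insert $|\mathbb EF|^2\le2|\mathbb ED|^2+2\sigma^2/t^2$ and $\mathbb E|F|^2\le2d^2+2\sigma^2/t^2$, and to use $t\le1$. ∎

This completes the proof of Theorems 1 and 2.

**Remark.** The weight $w_p$ of [FHH] is comparable to $w^{1+p}$. We have not needed its expectation, but a uniform bound for it follows from Theorem 2 for any $p>0$ with $\mathbb E|q(o)|^{2+2p}<\infty$.

Put $u=1+w(Z)$, $u_j=1+w(Z_j)$ and $L=\mathbb Eu^{1+p}$, which is finite by (6). Inequality (7) with $B_j=D_j-Q$, together with Proposition 3(ii), gives $u\le(1+C|Q|)^2u_a$. With $u'=K^{-1}\sum_{j\ge2}u_j$ we have
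$$u_a\le\tfrac12u_1+u'\le\max\{\tfrac23u_1,\,4u'\}.$$
By symmetry $\mathbb Eu_a^{1+p}=\mathbb E(u_1u_a^p)$. Independence and the inequalities of Hölder and Minkowski then give
$$L\le\mathbb E(1+C|Q|)^{2+2p}\,\Big[(2/3)^pL+4^p(1+M)L^{p/(1+p)}\Big].$$
The first factor tends to $1$ as $k\to0$, and $M\le1$. So $L$ is bounded uniformly in $\lambda$ for small $k$.
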